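# Sign Changes of Random Walk Probabilities on the $d$-Dimensional Grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharp results on Propp's rotor-router model depend on how often certain combinations of random walk probabilities change sign over time. Cooper and Spencer stated conjectures on the sign changes and the unimodality of such functions. For the combinations needed in the plane, Doerr and Friedrich obtained bounds from Descartes' rule of signs. We prove a rule of signs for all grids. A linear combination of the transition probabilities to $k$ vertices of $\mathbb Z^d$ has at most $C(d,k)$ sign changes and local extrema, whatever the vertices and coefficients are. The bound must depend on $d$, even for $k=2$. We also show that a single transition probability need not be unimodal in time if $d\ge160$, although each dimension has only finitely many exceptional vertices.

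## 1 Introduction

In the rotor-router model, or Propp machine, every vertex of a graph passes chips to its neighbors in a fixed cyclic order. Cooper and Spencer [1] proved that on $\mathbb Z^d$, under a parity assumption, the number of chips on a vertex stays within a constant of its expectation for the random walk.

The difference between the two models is a sum of *influences* of single moves. Let $H(x,t)$ be the probability that simple random walk from the origin is at $x$ after $t$ steps. Each influence has the form
$$H(\chi,t)=\sum_x\chi(x)H(x,t)$$
for a finitely supported $\chi\colon\mathbb Z^d\to\mathbb R$. Here and below, $t$ runs through one parity class. The paper [1] raises three conjectures on sign changes and unimodality of functions of this form. We address them through the following questions, stated in our own words.

1. In a given dimension, is the number of sign changes of $H(\chi,\cdot)$ bounded in terms of the size of the support of $\chi$ alone?
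2. Does the same hold for the number of local extrema?
3. Is $H(x,\cdot)$ unimodal for every $x$?

Special cases have been central to later work. Cooper, Doerr, Spencer and Tardos [2] used unimodal influences to find the optimal constant on $\mathbb Z$. Doerr and Friedrich [3] showed that the influences on $\mathbb Z^2$ have at most two extrema, and derived the worst-case configurations from this. Related statements are used for regular trees [4] and for the liar machine [5]. All these proofs start from a product formula for the probabilities. As noted in [3], no comparable formula is available for $d\ge3$. We know of no earlier answer to the three questions in general dimension.

In this paper, we answer the first two questions positively in every dimension (Theorem 11 and Corollary 12). The third has a negative answer for all $d\ge160$, but a positive one for all but finitely many $x$ in each dimension (Theorem 13). No bound independent of the dimension is possible in the first question (Theorem 14).

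Our starting point is the idea of Doerr and Friedrich. They take a difference in time and remove a positive factor. What remains is a polynomial whose degree does not depend on the vertex, so Descartes' rule gives a bound valid for all vertices. We carry out such a reduction approximately, with an error below any prescribed power of the parameters. An arithmetic argument then shows that such errors cannot hide many sign changes.

The approximations use the saddle point method and the representation of real-rooted generating functions by independent trials (cf. [6, 7]). We also use Khovanskii's extension of Descartes' rule [8]. The arithmetic step borrows the rank argument of the Siegel–Shidlovskii method [10].

Section 2 collects notation and a local limit estimate. Section 3 describes the method, and Section 4 bounds the possible cancellation. Sections 5 and 6 treat late and early times and complete the proof of the rule of signs. Section 7 turns to unimodality and to the role of the dimension.

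## 2 Preliminaries

For a sequence $f$, let $\mathrm{SC}(f)$ be the supremum of all $k$ for which there are $m_0<\dots<m_k$ with $f(m_{i-1})f(m_i)<0$ for all $i$. Put $\Delta f(m)=f(m+1)-f(m)$. Somewhere in $[m_{i-1},m_i)$, the sequence $\Delta f$ has the sign of $f(m_i)$. This gives Rolle's inequality $\mathrm{SC}(f)\le \mathrm{SC}(\Delta f)+1$.

We write $|x|$ for the $\ell_1$-norm and $\|x\|$ for the Euclidean norm. By symmetry, it suffices to consider $x\in\mathbb N_0^d$. Define
$$\phi_n(z)=\sum_{j\ge0}\frac{z^j}{j!\,(j+n)!},\qquad \prod_{i=1}^d\phi_{x_i}(z)=\sum_{M\ge0}a(x,M)z^M .$$
Counting walks by their numbers of steps in each negative direction gives
$$H(x,t)=\frac{t!}{(2d)^t}\,a(x,M)\qquad\text{for } t=|x|+2M. \tag{1}$$
At all other times, $H(x,t)=0$. For fixed $x$, the local limit theorem gives $H(x,t)\sim2(d/2\pi t)^{d/2}$ along these $t$.

With $\vartheta=z\frac{d}{dz}$, we have
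$$\vartheta\phi_n=z\phi_{n+1},\qquad(\vartheta+n+1)\phi_{n+1}=\phi_n. \tag{2}$$
Let $1_T$ be the indicator vector of $T\subseteq\{1,\dots,d\}$. Then
$$\begin{aligned}a(x,M)&\le(M+x_i+1)\,a(x+1_{\{i\}},M),\\ a(x,M)&\le(M+1)(M+1+x_1)\,a(x,M+1),\\ a(x,M+1)&\le d\,a(x,M).\end{aligned} \tag{3}$$
The first two inequalities follow by comparing summands. The third follows from $(M+1)a(x,M+1)=\sum_i a(x+1_{\{i\}},M)$.

For $u\in\mathbb R$, let $\Lambda(u)=\sum_i\ln\phi_{x_i}(e^u)$, and let $S$ be a random variable with
$$\Pr[S=M]=a(x,M)\,e^{uM-\Lambda(u)}. \tag{4}$$
Its cumulants are $\kappa_j=\Lambda^{(j)}(u)$. In particular, $\kappa_1=\sum_iR_{x_i}(u)$, where $R_n(u)=\frac{d}{du}\ln\phi_n(e^u)$. By (2),
$$R_n'=e^u-R_n(R_n+n). \tag{5}$$

In terms of Bessel functions, $\phi_n(z)=z^{-n/2}I_n(2\sqrt z)$. It is classical [11, Ch. 15] that $\phi_n(z)=\phi_n(0)\prod_l(1+z/\zeta_{n,l})$ with all $\zeta_{n,l}>0$, and that $\min_l\zeta_{n,l}$ increases strictly with $n$. Hence $S$ is a sum of countably many independent Bernoulli variables.

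**Lemma 1.** *We have $\kappa_1/2\le\kappa_2\le\kappa_1$, and $\kappa_1$ is an increasing bijection from $\mathbb R$ to $(0,\infty)$. Let $N\ge1$, and let $\mu=\kappa_1(u)$ be an integer that is large in terms of $N$. Then the following hold with constants depending only on $N$.*

*(i) $\Pr[S=\mu]=\Theta(\mu^{-1/2})$. Moreover, for a real polynomial $Q_N$ depending only on $N$,*
$$\Pr[S=\mu]=Q_N(\kappa_2^{-1/2},\kappa_3,\dots,\kappa_{2N+1})+O(\mu^{-N-1/2}).$$

*(ii) There is a real polynomial $P$ of degree less than $N$ such that $\Pr[S=\mu+m]=P(m)+O(m^N\mu^{-(N+1)/2})$ for all $m\in\mathbb N_0$.*

*Proof.* The Bernoulli representation gives $\kappa_2\le\kappa_1$. The function $2R_n'-R_n$ is positive near $-\infty$, where $R_n\sim R_n'\sim e^u/(n+1)$. By (5), its derivative at any zero would be $(n+\frac12)R_n>0$. It therefore has no zero. So $\kappa_1'=\kappa_2\ge\kappa_1/2$, and the claim on the range of $\kappa_1$ follows.

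Let $\psi$ be the characteristic function of $S-\mu$. For a centered Bernoulli variable of variance $v$, the characteristic function has modulus at most $e^{-2v\theta^2/\pi^2}$ on $[-\pi,\pi]$. It equals $1+O(v|\theta|^2)$ for complex $|\theta|\le1$. Consequently $|\psi(\theta)|\le e^{-\mu\theta^2/\pi^2}$ on $[-\pi,\pi]$, and Cauchy's estimate gives $|\kappa_j|\le C^jj!\,\kappa_2$ for $j\ge3$ with an absolute constant $C$.

We use the inversion formula
$$\Pr[S=\mu+m]=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-im\theta}\psi(\theta)\,d\theta .$$
Replacing $e^{-im\theta}$ by its Taylor polynomial of degree $N-1$ proves (ii).

For (i), put $\delta=\kappa_2^{-1/2}$ and $\theta=\delta y$. The range $|y|>\delta^{-1/4}$ contributes less than any power of $\delta$. In the remaining range,
$$\psi(\delta y)=e^{-y^2/2}\exp\Big(\sum_{j\ge3}\frac{\kappa_j}{\kappa_2}\frac{(iy)^j}{j!}\,\delta^{j-2}\Big).$$
Keep the ratios $\kappa_j/\kappa_2$ fixed. The second factor is then a bounded analytic function of $\delta$ on a disc of radius $c(1+|y|)^{-3}$. It differs from its Taylor polynomial of degree $2N-1$ by $O(\delta^{2N}(1+|y|)^{6N})$. Integrating this polynomial against $e^{-y^2/2}$ over $\mathbb R$, and writing $\kappa_j/\kappa_2=\kappa_j\delta^2$, gives $Q_N$. The leading term is $\delta/\sqrt{2\pi}$. ∎

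## 3 The Basic Method

We prove the rule of signs for a larger class of sequences, which is better suited to induction. Let $K\in\mathbb N$, and let $Z\subset\mathbb N_0$ be finite with $0\in Z$. A *term* of dimension $d$ is a sequence
$$g(m)=m^{\alpha}\,a(x,m+\sigma+s),\qquad m=1,2,\dots,$$
where $1\le d\le K$, $x\in Z^d$, $\sigma\in Z$ and $\alpha,s\in\{0,\dots,K\}$. All terms are positive. Let $\mathcal F(K,Z)$ be their real linear span.

We call a quantity *bounded* if it is at most a function of $K$ and $|Z|$. Such a bound may not depend on $X=\max Z$. Our goal is to show that $\mathrm{SC}$ is bounded on $\mathcal F(K,Z)$.

We always write a nonzero $f\in\mathcal F(K,Z)$ as $f=\sum_{k=1}^pc_kg_k$, with linearly independent terms $g_k$ and all $c_k\neq0$. Then $p$ is bounded. We put
$$F=\sum_{k=1}^p|c_k|\,g_k .$$

The first tool is the step behind Descartes' rule: divide by a positive sequence and take differences. Call the sequences $\lambda^m$ and $\lambda^m/(m+\sigma)!$ *elementary*, where $\lambda>0$ and $\sigma\in\mathbb N_0$ are arbitrary.

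**Lemma 2.** *Let $\varphi=\varphi_0+\sum_{i=1}^bP_ih_i$, where $\varphi_0\in\mathcal F(K,Z)$, $b\le K$, the $h_i$ are elementary, and the $P_i$ are polynomials of degree less than $K$. Put $K'=3^KK$. Then some $\varphi'\in\mathcal F(K',Z)$ satisfies $\mathrm{SC}(\varphi)\le\mathrm{SC}(\varphi')+K'$.*

*Proof.* For elementary $h$, the ratio $h(m)/h(m+j)$ is a polynomial in $m$ of degree at most $j$. Hence
$$h_b(m)\,\Delta^K(\varphi/h_b)(m)=\sum_{j=0}^Kq_j(m)\,\varphi(m+j)$$
with polynomials $q_j$ of degree at most $K$. By Rolle's inequality, this operation loses at most $K$ sign changes.

It annihilates $P_bh_b$ and maps $\varphi_0$ into $\mathcal F(2K,Z)$. Every other $P_ih_i$ becomes $h_i(m+K)$ times a polynomial of degree less than $3K$. Thus the assumptions hold again with $3K$ and $b-1$. We apply this step $b$ times. ∎

The second tool allows us to replace the terms by approximations.

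**Lemma 3.** *Let $J$ be an interval of positive integers, $\varepsilon\colon J\to(0,1]$ and $L\ge2$. Assume that $|\tilde g_k-g_k|\le\varepsilon g_k/3$ on $J$ for all $k$. Assume also that any $L$ consecutive elements of $J$ include one at which $|f|\ge2\varepsilon F$. Put $f^\pm=\sum_k(c_k\pm\varepsilon|c_k|)\tilde g_k$. Then, on $J$,*
$$\mathrm{SC}(f)\le L\big(\mathrm{SC}(f^+)+\mathrm{SC}(f^-)+1\big).$$

*Proof.* The assumptions give $f-\frac53\varepsilon F\le f^-\le f-\frac13\varepsilon F$. So $f^-$ is negative where $f<0$ and positive where $f\ge2\varepsilon F$. Likewise, $f^+$ is positive where $f>0$ and negative where $f\le-2\varepsilon F$.

Take $k+1$ points at which $f$ alternates in sign, and form $\lfloor(k+1)/L\rfloor$ groups of $L$ successive points. The groups span disjoint intervals. In each of them, $f$ takes both signs and satisfies $|f|\ge2\varepsilon F$ somewhere. Hence $f^+$ or $f^-$ changes sign in each of these intervals. ∎

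## 4 Cancellation Estimates

We now verify the second assumption of Lemma 3 for a polynomially small $\varepsilon$. The first two lemmas are qualitative, and their constants may depend on all data.

**Lemma 4.** *Let $f$ be a linear combination of terms of the same dimension $d$. If $f(m)=O(b^{2m}/m!^2)$ for some $0<b<d$, then $f=0$.*

*Proof.* Extend each term to all $m\ge-\sigma-s$ by its formula. Its generating function is $\vartheta^\alpha\big(z^{-\sigma-s}\prod_i\phi_{x_i}\big)$. Equation (2) implies $z\phi_{n+2}=\phi_n-(n+1)\phi_{n+1}$. So the generating function $G$ of $f$ is a homogeneous form of degree $d$ in $\phi_0,\phi_1$ with coefficients in $\mathbb R[z,1/z]$.

Substitute $z=y^2/4$. Then $G=P(I_0(y),I_1(y))$ for a form $P$ of degree $d$ over $\mathbb R[y,1/y]$. The assumption gives $G=O(e^{by})$ as $y\to\infty$.

By [11, §7.23], $I_n(y)$ has the asymptotic expansion $e^y(2\pi y)^{-1/2}h_n(y)$, where
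$$h_0=\sum_{j\ge0}\frac{((2j-1)!!)^2}{j!\,8^j}\,y^{-j},\qquad h_1=h_0-\frac{h_0}{2y}+h_0' .$$
Since $b<d$, we obtain $P(h_0,h_1)=0$ as a formal series.

Suppose that $P\ne0$. Then $h_1/h_0$ is an algebraic power series in $1/y$, and hence converges for large $|y|$. So does $h_0'/h_0$, and after integration so does $h_0$. But the ratio of consecutive coefficients of $h_0$ tends to infinity. Therefore $P=0$, and $f=0$. ∎

Next, put $v_T(M)=a(x+1_T,M)$ for $T\subseteq\{1,\dots,d\}$. By (2), for $M\ge1$,
$$\Big(M+\sum_{i\in T}(x_i+1)\Big)v_T(M)=\sum_{i\in T}v_{T\setminus\{i\}}(M)+\sum_{i\notin T}v_{T\cup\{i\}}(M-1). \tag{6}$$
By induction on $|T|$, these equations determine the vector $v(M)$ from $v(M-1)$.

**Lemma 5.** *Let $w$ solve (6) for $M>M_0\ge0$, and let all $w_T(M_0)$ be positive. Then $w_\emptyset(M)=\eta\,a(x,M)(1+O(\gamma^M))$ for some $\eta>0$ and $0<\gamma<1$.*

*Proof.* Put $\eta_T=w_T/v_T$. By (6), $\eta_T(M)$ is a convex combination of the $d$ numbers $\eta_{T\setminus\{i\}}(M)$, $i\in T$, and $\eta_{T\cup\{i\}}(M-1)$, $i\notin T$. The weights are proportional to the summands on the right of (6). Under (1), these summands all belong to the same time $|x|+|T|+2M-1$. By the local limit theorem, each weight tends to $1/d$.

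Iterating, we see that each $\eta_T(M)$ is a convex combination of the numbers $\eta_{T'}(M-1)$. For large $M$, the weight of $T'=\{1\}$ is at least $(2d)^{-d-1}$, because we can pass from $T$ down to $\emptyset$ and then to $\{1\}$. Hence $\min_T\eta_T$ never decreases, $\max_T\eta_T$ never increases, and their difference decays geometrically. ∎

We now turn these facts into a uniform estimate. It is essential here that the elements of $Z$ are integers.

**Lemma 6.** *There are bounded $L$ and $C$ such that, for every nonzero $f\in\mathcal F(K,Z)$, any $L$ consecutive positive integers include an $m$ with*
$$|f(m)|\ge(m+X+1)^{-C}F(m).$$

*Proof.* Let $g_k$ have dimension $d_k$ and parameters $x^{(k)},\alpha_k,\sigma_k,s_k$. Put $D=\sum_k2^{d_k}$ and $B=m+X+1$. For a nonempty $I\subseteq\{1,\dots,p\}$, let $f_I=\sum_{k\in I}c_kg_k$. We claim that, for a bounded $C_1$ and all but boundedly many $m$,
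$$\max_{0\le j<D}|f_I(m+j)|\ \ge\ B^{-C_1}\min_{k\in I}|c_k|g_k(m). \tag{7}$$

Let $V(m)$ be the vector with entries $c_k\,a(x^{(k)}+1_T,\,m+\sigma_k+s_k)$, indexed by $k\in I$ and $T\subseteq\{1,\dots,d_k\}$. By (3), the entry $(k,T)$ has absolute value at least $B^{-O(1)}|c_k|g_k(m)$.

Equation (6) gives $V(m+1)=A(m)V(m)$ for a block diagonal matrix $A$. Its entries are rational functions without poles in $m\ge1$. Let $\ell_0(m)$ be the row vector with $m^{\alpha_k}$ in position $(k,\emptyset)$ and zeros elsewhere. With $\ell_{j+1}(m)=\ell_j(m+1)A(m)$, we have
$$f_I(m+j)=\ell_j(m)V(m).$$
The rows $\ell_0,\dots,\ell_D$ have a common denominator $q$, a product of boundedly many left-hand factors from (6). Both $q$ and the entries of these $q\ell_j$ are integer polynomials in $m$ and the elements of $Z$, with bounded degrees and coefficients. Their values are therefore integers of size at most $B^{O(1)}$.

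Let $\rho\le D$ be the first index such that $\ell_\rho$ lies in the span of $\ell_0,\dots,\ell_{\rho-1}$ over $\mathbb Q(m)$. By the recursion, every $\ell_j$ lies in this span. Choose a $\rho\times\rho$ minor of $(q\ell_j)_{j<\rho}$ that is a nonzero polynomial in $m$. It has boundedly many roots.

Fix a positive integer $m$ that is not a root. The rows $\ell_0(m),\dots,\ell_{\rho-1}(m)$ are then independent. They span every $\ell_j(m)$, because all minors of order $\rho+1$ vanish identically. Moreover, the chosen minor is a nonzero integer. By Cramer's rule, we can change the $\rho$ corresponding entries of $V(m)$ to obtain a vector $W$ with
$$\ell_j(m)W=0\ \text{ for all } j\ge0,\qquad \|W-V(m)\|_\infty\le B^{O(1)}\max_{j<\rho}|f_I(m+j)|.$$

Suppose that (7) fails for a sufficiently large bounded $C_1$. Then all entries in block $k$ of $W$ have the sign of $c_k$. Let $W$ evolve according to (6), and apply Lemma 5 to each block divided by $c_k$. The equations $\ell_j(m)W=0$ become
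$$\sum_{k\in I}c_k\eta_k\,g_k(n)\,(1+O(\gamma^n))=0\qquad(n\to\infty),$$
with all $\eta_k>0$ and some $\gamma<1$.

By (1), $g_k(n)$ is at most a fixed polynomial in $n$ times $d_k^{2n}/n!^2$. Hence the sum of $c_k\eta_kg_k$ over those $k\in I$ with maximal $d_k$ satisfies the assumption of Lemma 4. This sum vanishes, contradicting the independence of the terms. We have proved (7).

Now let $m$ satisfy (7) for all $I$. This excludes boundedly many values. By (3), there is a bounded $C_2\ge1$ with $g_k(m+j)\le C_2g_k(m)$ for $0\le j<D$. Order the numbers $b_k=|c_k|g_k(m)$ decreasingly, and put $b_{p+1}=0$ and $\omega=B^{-C_1}/(2pC_2)$.

Let $i$ be the first index with $b_{i+1}\le\omega b_i$, so that $b_i\ge\omega^pb_1$. Apply (7) to $I=\{1,\dots,i\}$. The other terms contribute at most $B^{-C_1}b_i/2$ in absolute value. So for some $j<D$,
$$|f(m+j)|\ge\tfrac12B^{-C_1}\omega^pb_1,\qquad\text{while}\qquad F(m+j)\le pC_2b_1 .$$
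As $B\ge2$, the lemma follows. ∎

## 5 Late Times

When $m$ is at least a fixed power of $X$, the approximation in Lemma 1(i) is precise enough for Lemma 3. We count its zeros with the following generalization of Descartes' rule ([8], see also [9, §3]).

**Theorem 7 (Khovanskii).** *Let $G_1,\dots,G_l$ be real analytic functions on $\mathbb R^n$. Suppose that every first partial derivative of $G_i$ is a polynomial of degree at most $D$ in the coordinates and $G_1,\dots,G_i$. Consider finitely many polynomials of degree at most $D$ in the coordinates and $G_1,\dots,G_l$. The number of connected components of their common zero set is at most a function of $n$, $l$ and $D$.*

From now on, let $r=|Z|$. With $C$ from Lemma 6, fix a bounded integer $N\ge C(4^r+1)+1$. Then
$$(m+X+1)^{-C}\ge2Y^{-N}\qquad\text{whenever } Y\ge\max\{3,\ m,\ X^{4^{-r}}\}. \tag{8}$$

**Lemma 8.** *Every $f\in\mathcal F(K,Z)$ has boundedly many sign changes in the range $m\ge X^{4^{-r}}$.*

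*Proof.* For a term $g$ and real $m>0$, define $u$ by $\kappa_1(u)=m+\sigma+s$. Put
$$E=e^{\Lambda(u)-u\kappa_1(u)},\qquad \delta=\kappa_2(u)^{-1/2},\qquad \tilde g(m)=m^\alpha E\,Q_{N+1}(\delta,\kappa_3,\dots,\kappa_{2N+3}).$$
By (4) and Lemma 1(i), $\tilde g(m)=g(m)(1+O(m^{-N-1}))$ for large integers $m$, uniformly over all terms. Omit boundedly many initial values of $m$. By Lemma 6 and (8) with $Y=m$, Lemma 3 applies with $\varepsilon=m^{-N}$. It remains to bound $\mathrm{SC}(f^\pm)$.

We work in $\mathbb R^{p+1}$ with coordinates $m,u_1,\dots,u_p$. For each term $g_k$, list the following functions of $u=u_k$: first $e^u$, then the $R_{x_i}(u)$, then $\delta$ and $E$. By (5), each $\kappa_j$ is a polynomial in $e^u$ and the $R_{x_i}$, of degree at most $j$. Furthermore,
$$\delta'=-\tfrac12\kappa_3\delta^3,\qquad E'=-u\kappa_2E .$$
So the list satisfies the assumption of Theorem 7, with bounded length and degrees. The elements of $Z$ enter only as coefficients.

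Apply the theorem to the $p$ equations $\kappa_1^{(k)}(u_k)=m+\sigma_k+s_k$ together with $m^Nf^\pm=0$. Here $\kappa_1^{(k)}$ is the mean belonging to $g_k$. The solutions with $m>0$ project onto the zeros of the continuous function $f^\pm$. Zeros separated by a point where $f^\pm\neq0$ belong to different components. Hence $\mathrm{SC}(f^\pm)$ is bounded. ∎

## 6 Early Times and the Rule of Signs

If $m$ is much smaller than $X$, an error of $m^{-N}$ is too large. In this range we expand in the large elements of $Z$, which removes them from the problem.

**Lemma 9.** *Let $n\ge1$, and let $Y$ be large in terms of $K$ and $n$. Assume that each element of $Z$ is at most $Y$ or at least $Y^4$, and put $Z'=Z\cap[0,Y]$. For every term $g$ there is a sequence $\tilde g$ with*
$$\tilde g(m)=g(m)\,(1+O(Y^{-n}))\qquad\text{for } n<m\le Y,$$
*such that $\tilde g(\cdot+n)$ either lies in $\mathcal F(K+n,Z')$ or is an elementary sequence times a polynomial of degree $O(1)$. The constants depend only on $K$ and $n$.*

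*Proof.* We keep the factor $m^\alpha$ and approximate $a(x,M)$, where $M=m+\sigma+s$.

*Case 1: $\sigma\ge Y^4$.* Choose $u$ with $\kappa_1(u)=\mu:=\sigma+s$. By (4), $a(x,M)$ is a constant multiple of $e^{-um}\Pr[S=\mu+m]$. We have $m/\sqrt\mu\le1/Y$. Lemma 1 with $N=1$ shows that this probability is $\Theta(\mu^{-1/2})$. Part (ii) with $N=n$ then approximates it by a polynomial, with relative error $O(Y^{-n})$.

In the other two cases, $\sigma\le Y$ and thus $M\le3Y$.

*Case 2: $\sigma\le Y$ and some $x_i\le Y$.* Split $x$ into its small coordinates $x'$ and its large coordinates $x''$. If $x''$ is empty, take $\tilde g=g$. Otherwise,
$$a(x,M)=\sum_{l=0}^Ma(x'',l)\,a(x',M-l).$$
From $(j+x_i)!\ge x_i!\,x_i^j$ we get $a(x'',l)\le(KY^{-4})^la(x'',0)$. By (3), $a(x',M-l)\le(12Y^2)^la(x',M)$. So summand $l$ is at most $(12K/Y^2)^l$ times summand $0$. We keep the summands with $l<n$. After the shift by $n$, the result lies in $\mathcal F(K+n,Z')$.

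*Case 3: $\sigma\le Y$ and all $x_i\ge Y^4$.* For $0\le j\le M$, write
$$\frac{x_i!\,x_i^j}{(j+x_i)!}=\prod_{l=1}^j\Big(1+\frac l{x_i}\Big)^{-1}=\sum_{\nu\ge0}\frac{\pi_\nu(j)}{(-x_i)^{\nu}} .$$
Here $\pi_\nu(j)$ is the complete homogeneous symmetric function of degree $\nu$ in $1,\dots,j$. It is a polynomial in $j$ of degree $2\nu$, and $0\le\pi_\nu(j)\le j^{2\nu}$. As $j^2/x_i\le9/Y^2$, the partial sum $P_i(j)$ over $\nu<n$ has relative error $O(Y^{-2n})$.

Up to the same order of relative error, $a(x,M)$ is the coefficient of $z^M$ in
$$\prod_i\frac1{x_i!}\sum_{j\ge0}P_i(j)\frac{(z/x_i)^j}{j!}.$$
This function is $e^{\lambda z}$ times a polynomial of degree at most $2nK$, where $\lambda=\sum_i1/x_i$. Its coefficient of $z^M$ is therefore $\lambda^M/M!$ times a polynomial in $M$ of degree at most $2nK$. ∎

**Theorem 10.** *The number of sign changes of any $f\in\mathcal F(K,Z)$ is at most a function of $K$ and $|Z|$.*

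*Proof.* We use induction on $r=|Z|$, for all $K$ simultaneously. If $X\le1$, and in particular if $r=1$, Lemma 8 covers all $m$.

Let $X\ge2$. The $r$ open intervals $(X^{4^{-i}},X^{4^{1-i}})$, $1\le i\le r$, are disjoint and do not contain $X$. Hence one of them, say $(Y,Y^4)$, contains no element of $Z$. The set $Z'=Z\cap[0,Y]$ is smaller than $Z$.

Lemma 8 handles the range $m\ge Y$. If $Y$ is below a bounded threshold, nothing more is needed. Otherwise, apply Lemma 9 with $n=N+1$. By Lemma 6 and (8), the assumptions of Lemma 3 hold on $n<m\le Y$ with the constant $\varepsilon=Y^{-N}$.

The sequences $f^\pm(\cdot+n)$ have the form required in Lemma 2, with $Z'$ in place of $Z$ and a bounded number in place of $K$. That lemma and the induction hypothesis bound their sign changes. Lemma 3 then bounds those of $f$ in this range. ∎

We can now answer the first two questions of the introduction.

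**Theorem 11 (Rule of signs).** *For all $d$ and $k$ there is a constant $C(d,k)$ with the following property. If $\chi\colon\mathbb Z^d\to\mathbb R$ has at most $k$ nonzero values, then $H(\chi,t)$ changes sign at most $C(d,k)$ times as $t$ runs through either parity class.*

*Proof.* Discard the vertices of the other parity, and cut the time axis at the values $|x|$ of the remaining ones. Before the first cut, $H(\chi,\cdot)$ vanishes. On a piece starting at $t_0$, equation (1) shows that $H(\chi,t_0+2m)$ has the sign of
$$\sum_{x:\ |x|\le t_0}\chi(x)\;a\Big((|x_1|,\dots,|x_d|),\ m+\frac{t_0-|x|}2\Big).$$
For $m\ge1$, this sequence lies in $\mathcal F(d,Z)$ for a set $Z$ with $|Z|\le k(d+1)+1$. Apply Theorem 10 to each of the at most $k$ pieces. The cut points add at most $2k$ sign changes. ∎

**Corollary 12.** *Under the same assumptions, $H(\chi,\cdot)$ consists of at most $C(d,(2d^2+1)k)+1$ monotone pieces on either parity class.*

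*Proof.* Conditioning on the last two steps gives $H(\chi,t+2)-H(\chi,t)=H(\chi',t)$, where $\chi'$ has at most $(2d^2+1)k$ nonzero values. ∎

In the Propp machine, the joint influence of any set of moves from a vertex $x$ is of the form $H(\chi,t-1)$, with $\chi$ supported on the $2d$ neighbors of $x$. Doerr and Friedrich showed that a vertex of $\mathbb Z^2$ has at most seven extremal times, that is, times at which one of the relevant influences changes direction. By Corollary 12, a bound independent of the vertex exists in every dimension.

## 7 The Modes of $H$

We use a theorem of Darroch [12]. A sum of finitely many independent Bernoulli variables has a unimodal distribution, and every mode differs from the mean by less than one. Apply this to the partial sums of $S$ and pass to the limit. With (1) and (4), we obtain for $t=|x|+2M$ that
$$\frac{H(x,t+2)}{H(x,t)}\ \begin{cases}\le\dfrac{(t+1)(t+2)}{4d^2e^u}&\text{if }\kappa_1(u)<M,\\[3mm] \ge\dfrac{(t+1)(t+2)}{4d^2e^u}&\text{if }\kappa_1(u)>M+1.\end{cases} \tag{9}$$

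**Theorem 13.**

*(i) Let $d\ge160$ and $x=(2\lfloor0.3d\rfloor,0,\dots,0)$. Then $H(x,2d-2)>H(x,2d)$ and $H(x,4d)<H(x,4d+2)$. In particular, $H(x,\cdot)$ is not unimodal on the even times.*

*(ii) For each $d$ and all but finitely many $x\in\mathbb Z^d$, the function $H(x,\cdot)$ is unimodal on the times $t\equiv|x|\pmod 2$.*

*Proof.* (i) The power series give
$$R_0(0)=\frac{1.5906\ldots}{2.2795\ldots}<0.698,\qquad R_0(\ln4)=\frac{19.518\ldots}{11.301\ldots}>1.725 .$$
By (2), we also have $R_{x_1}(0)\le1/(x_1+1)\le1/97$.

For $t=2d-2$ and $u=0$,
$$\kappa_1<0.698(d-1)+\tfrac1{97}<0.7d-1\le M .$$
So the ratio in (9) is at most $(2d-1)2d/(4d^2)<1$.

For $t=4d$ and $u=\ln4$,
$$\kappa_1>1.725(d-1)>1.7d+2>M+1 .$$
So the ratio is at least $(4d+1)(4d+2)/(16d^2)>1$. Since $H(x,t)\to0$, a further decrease follows this increase.

(ii) Let $x\in\mathbb N_0^d$ and $t=|x|+2M$. Choose $u$ with $\kappa_1=M+\frac32$, and put $y=2e^{u/2}$. Equation (5) and $R_n'\le R_n$ give
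$$\sqrt{y^2+x_i^2}\le2R_{x_i}+x_i+1\le t+4 .$$
Summing over $i$, we obtain
$$t+3+d\ \ge\ \sum_i\sqrt{y^2+x_i^2}\ \ge\ dy+\frac{\|x\|^2}{2(t+4)} .$$
As long as $2(d+2)(t+4)\le\|x\|^2$, this yields $dy\le t+1$. By (9), $H(x,\cdot)$ increases in this range.

For the remaining times, $t\to\infty$ as $\|x\|\to\infty$, and $\beta=\|x\|^2/t$ is $O_d(1)$. With $c(\theta)=\frac1d\sum_i\cos\theta_i$,
$$H(x,t)=\frac2{(2\pi)^d}\int_{\theta\in[-\pi,\pi]^d,\ c(\theta)>0}c(\theta)^t\cos(\theta\cdot x)\,d\theta .$$
Each difference of step two multiplies the integrand by $c^2-1$. Rescale $\theta$ by $\sqrt t$ and use dominated convergence. For $j=1,2$, the $j$-th difference equals $2^j\partial_t^jG+o(t^{-d/2-j})$ uniformly in $x$, where $G=2(d/2\pi t)^{d/2}e^{-d\beta/2}$. In our range $G=\Theta_d(t^{-d/2})$, and
$$\partial_tG=\frac d{2t}(\beta-1)G,\qquad \partial_t^2G=\frac d{2t^2}\Big(\frac d2(\beta-1)^2+1-2\beta\Big)G .$$
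Fix $\epsilon>0$ small in terms of $d$, and let $\|x\|$ be large. The first difference is positive for $\beta\ge1+\epsilon$, decreasing in $t$ for $|\beta-1|\le2\epsilon$, and negative for $\beta\le1-\epsilon$. It therefore changes sign exactly once. ∎

Finally, we show that the constant in Theorem 11 has to depend on the dimension.

**Theorem 14.** *For every $b$ there are a dimension $d$ and two even vertices of $\mathbb Z^d$ such that the difference of their transition probabilities has at least $b$ sign changes.*

*Proof.* Put $L_n(u)=nu/2+\ln\phi_n(e^u)$. These functions are linearly independent. Indeed, the derivative of a nontrivial combination is meromorphic in $z=e^u$. It has a pole at the zero of $\phi_n$ nearest the origin, where $n$ is the smallest index that occurs.

Hence some integer combination $D$ of the functions $L_n-L_0$ alternates in sign at $b+3$ points. We can write $D=\sum_iL_{x_i}-\sum_iL_{x_i'}$ with vectors $x,x'$ of the same length. For each of the $b+1$ inner points, maximize $|D|$ on the component of $\{D\ne0\}$ containing it. This gives critical points $u_0<\dots<u_b$ at which $D$ alternates in sign. The numbers
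$$\tau_j=2\sum_iL_{x_i}'(u_j)=2\sum_iL_{x_i'}'(u_j)$$
increase strictly with $j$.

For even $l$, let $x^l$ and $x'^l$ consist of $l$ copies of $x$ and $x'$, and let $d$ be their dimension. Let $t$ be an even integer nearest to $l\tau_j$. By (1) and (4),
$$H(x^l,t)=\frac{t!\,e^{-u_jt/2}}{(2d)^t}\,\exp\Big(l\sum_iL_{x_i}(u_j)\Big)\,\Pr\Big[S=\frac{t-l|x|}2\Big].$$
Here $S$ is a sum of $l$ independent copies of a fixed variable with support $\mathbb N_0$, and the prescribed value is within one of its mean. By the classical local limit theorem, the probability is $\Theta(l^{-1/2})$.

The same holds for $x'$. Thus $H(x^l,t)/H(x'^l,t)=\Theta(e^{lD(u_j)})$. For large $l$, the difference $H(x^l,t)-H(x'^l,t)$ alternates in sign at these $b+1$ times. ∎

## 8 Conclusion

Descartes' rule bounds the positive roots of a polynomial by its number of monomials, regardless of their degrees. We have shown that transition probabilities on $\mathbb Z^d$ behave in the same way. The numbers of sign changes and extrema of a combination are bounded in terms of $d$ and the number of vertices, regardless of where the vertices lie. In particular, the bounded number of extremal times found in [3] does not depend on the product formula available in the plane. Unimodality, in contrast, fails in all dimensions from $160$ on.

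Two quantitative problems remain. Our induction gives a very large value of $C(d,k)$, and we do not know its true order. We have also made no attempt to find the smallest dimension in which unimodality fails.
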